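\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\psep}[1]{P_{\text{SEP}}^{#1}}
\newcommand{\tsp}{\text{TSP}}
\newcommand{\sep}{\text{SEP}}
\newcommand{\cP}{\mathcal{P}}

\title{The Integrality Gap of the Traveling Salesman Problem is $4/3$ for Half-Integer LP Solutions with at Most $n+14$ Non-Zero Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Half-Integer LP Solutions with at Most $n+14$ Non-Zero Components}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Villa, Vercesi, Barta and Mastrolilli proved the $4/3$-conjecture for the metric Traveling Salesman Problem on $n$ nodes when the subtour relaxation has an optimal solution with at most $n+6$ non-zero components, and later with at most $n+8$.
For half-integer solutions, which are conjectured to be the worst case, we raise the threshold to $n+14$.
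This follows from a theorem that restricts only the sizes of the pieces into which the tight cuts divide the solution.
The proof enumerates no LP solutions.
It builds six tours from one coloring of the edges with four colors, and its only computational input is the published classification of small chromatic-index-critical graphs.
\end{abstract}

\section{Introduction}

Consider the complete graph $K_n=(V_n,E_n)$, $n\ge3$, with a \emph{metric} cost vector $\bm c$, that is, a non-negative vector that obeys the triangle inequalities.
We write $\tsp(\bm c)$ for the least cost of a Hamiltonian tour.
The Subtour Elimination Problem (\sep) bounds this cost from below by $\sep(\bm c):=\min\{\bm c\bm x\mid \bm x\in\psep n\}$, where
\[
\psep n:=\big\{\bm x\in[0,1]^{E_n}\ \big|\ x(\delta(v))=2\ \ \forall v\in V_n,\quad x(\delta(S))\ge2\ \ \forall\,\emptyset\ne S\subsetneq V_n\big\}.
\]
Here $\delta(S)$ is the set of edges leaving $S$.
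The $4/3$-conjecture~\cite{Goe} asserts that the \emph{integrality gap}, the supremum of $\tsp(\bm c)/\sep(\bm c)$, equals $4/3$.
A point of $\psep n$ is \emph{half-integer} if its components lie in $\{0,\frac12,1\}$.
It has \emph{surplus} $k$ if exactly $n+k$ of its components are non-zero.

Wolsey~\cite{Wol} bounded the gap by $3/2$, and Karlin, Klein and Oveis Gharan~\cite{KKO} lowered this bound by a very small constant.
The worst case is conjectured to occur at half-integer points~\cite{SWZ,BoSe}, for which Klein and Taziki~\cite{KT} obtained $1.49776$.
The value $4/3$ is known for several classes of half-integer points: the triangle points of Boyd and Carr~\cite{BC}, the cycle cut points of Jin, Klein and Williamson~\cite{JKW}, and, by recent work of Bhattacharjee~\cite{Bha}, the points $\bm x$ for which the multigraph $2\bm x$ splits into closed trails of length at most four.

A second line of work relies on enumerating the vertices of $\psep n$.
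Continuing the computations of Benoit and Boyd~\cite{BB}, Cook, Hougardy and Petrich~\cite{CHP} verified the conjecture for $n\le16$, and for half-integer vertices with $n\le18$.
Villa, Vercesi, Barta and Mastrolilli~\cite{VVBM} reduced the vertices of surplus $k$, for all $n$, to finitely many \emph{ancestors} with at most $2k$ nodes.
In this way they gave a computer-aided proof of the conjecture for $k\le6$.
They have since reached $k\le8$~\cite{VVBM8}.

\paragraph{Contribution and outlook.}
We prove that
\[
\tsp(\bm c)\le\tfrac43\,\bm c\bm x
\]
for every metric $\bm c$ and every half-integer $\bm x\in\psep n$ of surplus at most $14$ (Theorem~\ref{thm:main}).
The corresponding ancestors have up to $28$ nodes, well beyond the existing enumerations.
For points that are not half-integer we do not improve on~\cite{VVBM8}.

As an example, take two cycles of length $13$ with edges of value $\frac12$, and join node $i$ of the first to node $5i \bmod 13$ of the second by a long path of edges of value $1$.
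This is a vertex of surplus $13$ that belongs to none of the classes above for which $4/3$ was known.

The result is a consequence of Theorem~\ref{thm:pieces}, which puts no bound on the surplus.
We split the $4$-regular multigraph $2\bm x$ along its cuts of size four.
The bound $4/3$ holds if the largest resulting piece has at most $14$ nodes, the second largest at most $10$, and all others at most $7$.
Cycle cut points are the case in which all pieces have three nodes.

The proof colors the edges of $2\bm x$ with four colors so that any two colors form a subgraph with even degrees.
Each of these six subgraphs is then made connected by adding doubled edges, and a counting argument bounds the cost of doing so.
The idea of passing parity patterns down a hierarchy of cuts of size four is taken from~\cite{JKW}, and our treatment of three-node pieces is a variant of their patterns.
Gluing along tight cuts, and the use of perfect matchings to round half-integer points, appear in~\cite{HN,GLL}.

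\paragraph{Outline.}
Section~\ref{sec:background} fixes the terminology, and Section~\ref{sec:pieces} relates the surplus to the sizes of the pieces.
Section~\ref{sec:tours} shows which colorings give cheap tours, and Section~\ref{sec:coloring} constructs them.
Section~\ref{sec:main} derives the two theorems, and Section~\ref{sec:conclusion} discusses what remains open.
The lemmas are proved in the appendix.

\section{Background material}\label{sec:background}

\subsection{Preliminaries from graph theory}

Graphs have \emph{nodes}; they may have parallel edges but no loops.
\emph{Shrinking} a set of nodes means identifying them and deleting the edges between them.
A cut is \emph{non-trivial} if both of its sides have at least two nodes.
In a $4$-regular graph every cut has even size.
A \emph{diamond} is a subgraph isomorphic to $K_4$ minus an edge.

\begin{definition}[Coloring, rainbow, paired]
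A \emph{coloring} assigns one of the colors $1,2,3,4$ to each edge; adjacent edges may have the same color.
A node $v$ of degree four is \emph{rainbow} if $\delta(v)$ has all four colors.
It is \emph{paired} if $\delta(v)$ has two colors, twice each.
In that case the partition of $\delta(v)$ into its two monochromatic pairs is the \emph{pairing} at $v$.
\end{definition}

There are three possible pairings at a node.
Let $\Pi$ be the set of the six unordered pairs of distinct colors.
For $\pi=\{i,j\}\in\Pi$, we denote by $C_\pi$ or $C_{ij}$ the spanning subgraph formed by the edges of colors $i$ and $j$.
A rainbow or paired node has even degree in every $C_\pi$.

\subsection{Preliminaries from the literature on edge colorings}

An edge coloring is \emph{proper} if adjacent edges have different colors.
A connected simple graph with $m$ nodes and maximum degree $\Delta$ is \emph{critical} if it has no proper coloring with $\Delta$ colors, but has one after the deletion of any edge.
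It is \emph{overfull} if it has more than $\Delta\lfloor m/2\rfloor$ edges, which forces $m$ to be odd.
The critical graphs that are not overfull were determined by Brinkmann and Steffen for $m\le12$, and by Bokal, Brinkmann and Gr\"unewald for $m=13,14$.
We use the case $\Delta=4$ of their classification.

\begin{theorem}[\cite{BrSt,BBG}]\label{thm:census}
Every critical graph with maximum degree $4$ and at most $14$ nodes is overfull.
\end{theorem}

\begin{corollary}\label{cor:census}
Let $G$ be a simple graph with maximum degree $4$ and at most $14$ nodes.
If every node set $U$ of odd size spans at most $2|U|-2$ edges, then $G$ has a proper coloring with four colors.
\end{corollary}

\begin{proof}
Otherwise take a minimal subgraph without such a coloring.
By Vizing's theorem it has maximum degree $4$, so it is critical.
It is therefore overfull, contrary to the hypothesis.
\qed
\end{proof}

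\section{The pieces of a half-integer point}\label{sec:pieces}

Let $\bm x\in\psep n$ be half-integer, and let $H_{\bm x}$ be the graph on $V_n$ with $2x_e$ copies of each edge $e$.
It is $4$-regular and $4$-edge-connected.

If such a graph has a non-trivial cut of size four, we may \emph{split} it into two graphs, each obtained by shrinking one side of the cut.
Both are again $4$-regular and $4$-edge-connected, and have at least three nodes.
The two new nodes are incident to the same four edges, and we call them \emph{twins}.

\begin{definition}[Decomposition, piece]
A \emph{decomposition} of $H_{\bm x}$ is obtained by splitting repeatedly until no non-trivial cut of size four is left.
The resulting graphs are its \emph{pieces}.
We write $|Q|$ for the number of nodes of a piece $Q$.
\end{definition}

Every non-trivial cut of a piece has at least six edges.
A piece with three nodes is a triangle with all its edges doubled.
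In a larger piece, the ends of two parallel edges would define a non-trivial cut of size at most four.
Hence every larger piece is simple and has at least five nodes.

\begin{lemma}\label{lem:surplus}
If $\bm x$ is half-integer and has surplus at most $14$, then $H_{\bm x}$ has a decomposition with $\sum_{Q:\,|Q|\ge5}(|Q|-2)\le12$.
\end{lemma}

The pairs of twins join the pieces of a decomposition into a tree.
We root this tree at a largest piece, called the \emph{top piece}.
In any other piece $Q$, the \emph{root} is the node $\rho$ whose twin lies in the parent of $Q$, and the \emph{interior} of $Q$ is the graph $Q-\rho$.
The top piece has no root and is its own interior.

Each node of an interior stands for a subset of $V_n$.
An original node stands for itself, and any other node stands for the union of the sets represented in the interior of the child piece attached to it.
An interior is thus obtained from an induced subgraph of $H_{\bm x}$ by shrinking the sets that its nodes represent.
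Induction from the leaves of the tree gives two facts.
\begin{itemize}
\item[(D1)] Every edge of $H_{\bm x}$ belongs to exactly one interior.
\item[(D2)] An edge set that is connected and spanning in every interior is connected and spanning in $H_{\bm x}$.
\end{itemize}

\section{From colorings to tours}\label{sec:tours}

Let $F$ be a colored graph and $\cP$ a partition of its nodes.
Let $e(\cP)$ be the number of edges of $F$ that join different parts.
Let $\kappa_\pi(\cP)$ be the number of components of $C_\pi$ after every part has been shrunk, and put
\[
s(\cP):=\sum_{\pi\in\Pi}\big(\kappa_\pi(\cP)-1\big).
\]

\begin{definition}[Linked graph]
The colored graph $F$ is \emph{linked} if $2s(\cP)\le e(\cP)$ for every partition $\cP$ of its nodes.
\end{definition}

This condition guarantees that the six subgraphs $C_\pi$ can be made connected cheaply, whatever the costs are.

\begin{lemma}\label{lem:kruskal}
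Let $F$ be linked, with non-negative edge costs of total $c(F)$.
There are edge sets $D_\pi$ of $F$, for $\pi\in\Pi$, such that every $C_\pi\cup D_\pi$ is connected and $\sum_{\pi}c(D_\pi)\le\frac12c(F)$.
\end{lemma}

\begin{definition}[Valid coloring]
Given a decomposition, a coloring of $H_{\bm x}$ is \emph{valid} if every node of every piece is rainbow or paired, and every interior is linked.
\end{definition}

\begin{proposition}\label{prop:tours}
If $H_{\bm x}$ has a valid coloring, then $\tsp(\bm c)\le\frac43\bm c\bm x$ for every metric $\bm c$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:kruskal} to every interior, and let $D_\pi$ be the union of the sets obtained for $\pi$.
Let $T_\pi$ consist of $C_\pi$ and two copies of $D_\pi$.
All degrees of $T_\pi$ are even, and $T_\pi$ is connected and spanning by (D2).
Each color lies in three pairs, so (D1) gives
\[
\sum_{\pi\in\Pi}c(T_\pi)\ \le\ 3\,c(H_{\bm x})+c(H_{\bm x})\ =\ 8\,\bm c\bm x .
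\]
One of the six graphs $T_\pi$ therefore costs at most $\frac43\bm c\bm x$.
Shortcutting an Euler tour of it yields a Hamiltonian tour of no greater cost.
\qed
\end{proof}

\section{Constructing a valid coloring}\label{sec:coloring}

We first color single pieces, and then choose these colorings so that they agree at twins.

\subsection{Coloring one piece}

\begin{definition}[Standard coloring, pivot]
If $|Q|$ is even, a coloring of the piece $Q$ is \emph{standard} when all nodes are rainbow.
If $|Q|$ is odd, it is \emph{standard} when one node, the \emph{pivot}, is paired and all others are rainbow.
\end{definition}

\begin{lemma}\label{lem:exist}
Let $Q$ be a piece with $|Q|\le14$.
If $|Q|$ is even, then $Q$ has a standard coloring.
If $|Q|$ is odd, then for every node $v$, at least two of the three pairings at $v$ occur in standard colorings with pivot $v$.
\end{lemma}

Call a node of $Q$ \emph{admissible} if it lies in a diamond or if $Q$ contains no diamond.
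The next lemma is the core of the argument.

\begin{lemma}\label{lem:count}
Let $Q$ be a piece with a standard coloring whose pivot, if there is one, is admissible.
\begin{enumerate}
\item[(a)] If $|Q|\le14$, then $Q$ is linked.
\item[(b)] If $|Q|\le10$ and $\rho$ is a rainbow node, then $Q-\rho$ is linked.
\end{enumerate}
\end{lemma}

The twin of a pivot is paired as well, so small pieces must also be able to take a paired root.

\begin{lemma}\label{lem:paired}
Let $\rho$ be a node of a piece $Q$.
\begin{enumerate}
\item[(a)] If $|Q|\in\{3,5,7\}$, then $Q-\rho$ is linked in every standard coloring with pivot $\rho$.
\item[(b)] Let $|Q|=6$, and let $v$ be the other node that is not adjacent to $\rho$.
Every pairing at $\rho$ occurs in a coloring in which $\rho$ and $v$ are paired, the other nodes are rainbow, and $Q-\rho$ is linked.
These three colorings can be chosen to have three different pairings at $v$.
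\end{enumerate}
\end{lemma}

\subsection{Matching the colorings at twins}

Up to a permutation of the colors, there is only one way to make a node rainbow, and only one way to give it a prescribed pairing.
Rainbow twins can therefore always be matched.
At paired twins, each side will offer two of the three pairings, so that one pairing is common to both.

\begin{proposition}\label{prop:valid}
Suppose that the top piece has at most $14$ nodes, that every other piece has at most $10$, and that at most one of the other pieces has more than $7$.
Then $H_{\bm x}$ has a valid coloring.
\end{proposition}

\begin{proof}
For a node $u$ of an interior, let $B(u)$ be the set of pieces in the subtree attached at $u$; it is empty if $u$ is an original node.
A coloring of $\delta(u)$ \emph{extends} if the interiors of the pieces in $B(u)$ can be colored so that they are linked and all nodes of these pieces are rainbow or paired.
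Call $u$ \emph{light} if all pieces in $B(u)$ have at most $7$ nodes.
Every interior has at most one node that is not light.
We prove the following by induction on $|B(u)|$.
\begin{enumerate}
\item[(i)] Every coloring of $\delta(u)$ that makes $u$ rainbow extends.
\item[(ii)] If $u$ is light, there are at least two pairings at $u$ whose colorings extend.
\end{enumerate}
Both statements are trivial if $B(u)$ is empty.
Otherwise let $Q$ be the piece whose root $\rho$ is the twin of $u$.
Since colors may be permuted, it suffices to extend one rainbow coloring, and one coloring for each of two pairings.
By (D1), extensions at different nodes of $Q-\rho$ involve disjoint sets of edges.

\emph{Proof of (i).}
If $|Q|$ is even, take a standard coloring of $Q$.
If $|Q|$ is odd, choose a light admissible node $v\ne\rho$.
One exists, because $Q$ has at least three admissible nodes.
By Lemma~\ref{lem:exist}, two pairings at $v$ occur in standard colorings with pivot $v$, and by induction two pairings at $v$ extend.
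Take a standard coloring whose pairing at $v$ extends.
In both cases $\rho$ is rainbow, $Q-\rho$ is linked by Lemma~\ref{lem:count}(b), and the coloring extends at the rainbow nodes of $Q-\rho$ by induction.

\emph{Proof of (ii).}
Now $|Q|\le7$, and all nodes of $Q-\rho$ are light.
If $|Q|$ is odd, Lemma~\ref{lem:exist} gives standard colorings with pivot $\rho$ for two pairings.
In each of them $Q-\rho$ is linked by Lemma~\ref{lem:paired}(a), and (i) applies at all its nodes.
If $|Q|=6$, consider the three colorings of Lemma~\ref{lem:paired}(b).
By induction at least two of them extend at $v$, and all of them extend at the rainbow nodes.

Finally, color the top piece as in the proof of (i), with Lemma~\ref{lem:count}(a) in place of Lemma~\ref{lem:count}(b), and extend the coloring at all its nodes.
\qed
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:pieces}
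Let $\bm x\in\psep n$ be half-integer.
Suppose that $H_{\bm x}$ has a decomposition in which no piece has more than $14$ nodes, at most one has more than $10$, and at most two have more than $7$.
Then, for every metric $\bm c$, there is a Hamiltonian tour of cost at most $\frac43\bm c\bm x$.
Given the decomposition, such a tour can be found in polynomial time.
\end{theorem}

\begin{proof}
The bound follows from Propositions~\ref{prop:valid} and~\ref{prop:tours}.
The pieces have bounded size, so their colorings can be listed in constant time each.
One pass up the tree records the pairings that extend, and one pass down fixes the coloring.
The sets $D_\pi$ are computed by Kruskal's algorithm.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
Let $\bm x\in\psep n$ be half-integer with at most $n+14$ non-zero components.
Then $\tsp(\bm c)\le\frac43\bm c\bm x$ for every metric $\bm c$.
In particular, $\tsp(\bm c)\le\frac43\sep(\bm c)$ whenever such a point is an optimal \sep\ solution.
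\end{theorem}

\begin{proof}
In the decomposition of Lemma~\ref{lem:surplus}, the largest piece has at most $14$ nodes, the second largest at most $8$, and every other piece at most $6$.
Theorem~\ref{thm:pieces} applies.
\qed
\end{proof}

The constant $4/3$ is best possible.
The classical instances whose ratio tends to $4/3$ have half-integer optimal solutions of surplus $3$, made of two triangles joined by three paths (see~\cite{BB,VVBM}).

\begin{remark}
Theorem~\ref{thm:census} is a computer-assisted result, which we quote and have not re-derived.
Its part on $13$ and $14$ nodes~\cite{BBG} is used only to color a top piece of one of these two sizes.
With~\cite{BrSt} alone, our proofs give Theorems~\ref{thm:pieces} and~\ref{thm:main} with $12$ in place of $14$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have proved the $4/3$-conjecture for half-integer points of surplus at most $14$, and for a class of unbounded surplus that contains the cycle cut points.
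The conjecture for all half-integer points remains open.
Subdividing an edge of value $1$ preserves the surplus and does not decrease $\sup_{\bm c}\tsp(\bm c)/\bm c\bm x$~\cite{VVBM}.
Replacing $14$ by any function of $n$ that tends to infinity would therefore settle that case completely.

Our argument meets two obstacles at $16$ nodes.
Theorem~\ref{thm:census} no longer supplies a standard coloring, and not every standard coloring is linked.
For instance, color the four-dimensional cube by the directions of its edges.
Each $C_\pi$ then consists of four cycles, and the partition into single nodes has $2s(\cP)=36>32=e(\cP)$.
For larger pieces the coloring has to be chosen with care, or several colorings have to be averaged.

The use of four colors is tied to half-integrality.
Whether the threshold $n+8$ of~\cite{VVBM8} can be raised to $n+14$ for all vertices of $\psep n$ is a natural next question.

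\begin{thebibliography}{99}

\bibitem{BB}
Benoit, G., Boyd, S.: Finding the exact integrality gap for small traveling salesman problems. Math. Oper. Res. \textbf{33}, 921--931 (2008)

\bibitem{Bha}
Bhattacharjee, R.: A four-thirds bound for short trail decompositions of half-integral TSP points. arXiv:2612.42422 (2026)

\bibitem{BBG}
Bokal, D., Brinkmann, G., Gr\"unewald, S.: Chromatic-index-critical graphs of orders 13 and 14. Discrete Math. \textbf{300}, 16--29 (2005)

\bibitem{BC}
Boyd, S., Carr, R.: Finding low cost TSP and 2-matching solutions using certain half-integer subtour vertices. Discrete Optim. \textbf{8}, 525--539 (2011)

\bibitem{BoSe}
Boyd, S., Seb\H{o}, A.: The salesman's improved tours for fundamental classes. Math. Program. \textbf{186}, 289--307 (2021)

\bibitem{BrSt}
Brinkmann, G., Steffen, E.: Chromatic-index-critical graphs of orders 11 and 12. European J. Combin. \textbf{19}, 889--900 (1998)

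\bibitem{CHP}
Cook, W., Hougardy, S., Petrich, M.: Extending exact integrality gap computations for the metric TSP. arXiv:2603.12995 (2026)

\bibitem{Goe}
Goemans, M.X.: Worst-case comparison of valid inequalities for the TSP. Math. Program. \textbf{69}, 335--349 (1995)

\bibitem{GLL}
Gupta, A., Lee, E., Li, J., Mucha, M., Newman, H., Sarkar, S.: Matroid-based TSP rounding for half-integral solutions. Math. Program. \textbf{206} (2024)

\bibitem{HN}
Haddadan, A., Newman, A.: Towards improving Christofides algorithm on fundamental classes by gluing convex combinations of tours. Math. Program. \textbf{198} (2023)

\bibitem{JKW}
Jin, B., Klein, N., Williamson, D.P.: A 4/3-approximation algorithm for half-integral cycle cut instances of the TSP. In: Proceedings of IPCO 2023

\bibitem{KKO}
Karlin, A.R., Klein, N., Oveis Gharan, S.: A (slightly) improved bound on the integrality gap of the subtour LP for TSP. In: Proceedings of FOCS 2022

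\bibitem{KT}
Klein, N., Taziki, M.: Dual charging for half-integral TSP. In: Proceedings of APPROX 2025

\bibitem{SWZ}
Schalekamp, F., Williamson, D.P., van Zuylen, A.: 2-matchings, the traveling salesman problem, and the subtour LP: a proof of the Boyd--Carr conjecture. Math. Oper. Res. \textbf{39}, 403--417 (2014)

\bibitem{VVBM}
Villa, T., Vercesi, E., Barta, J., Mastrolilli, M.: The integrality gap of the traveling salesman problem is 4/3 if the LP solution has at most $n+6$ non-zero components. In: Proceedings of IPCO 2026

\bibitem{VVBM8}
Villa, T., Vercesi, E., Barta, J., Mastrolilli, M.: Extension of~\cite{VVBM} to $n+8$ non-zero components, as reported in~\cite[Section~1 and reference~23]{Bha}

\bibitem{Wol}
Wolsey, L.A.: Heuristic analysis, linear programming and branch and bound. Math. Program. Study \textbf{13}, 121--134 (1980)

\end{thebibliography}

\appendix

\section{Auxiliary proofs}

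We begin with the shorter proofs, and treat Lemma~\ref{lem:count} in its own subsection.
Whenever there is a pivot, we name the colors so that its edges have colors $1,1,2,2$.

\begin{proof}[of Lemma~\ref{lem:surplus}]
If $\bm x$ is a tour, then $H_{\bm x}$ is a doubled cycle and all pieces have three nodes.
Otherwise the edges of value $1$ form a forest.
Let $k$ be the surplus, and let $a$ and $b$ be the numbers of edges of value $1$ and $\frac12$.
From $a+b=n+k$ and $a+b/2=n$ we get $a=n-k$.

Shrink the edges of value $1$ one at a time, as long as the current graph has at least four nodes.
The two ends of such an edge define a non-trivial cut of size four, so each step splits off a piece with three nodes.
The remaining graph has $\max\{k,3\}\le14$ nodes, and we decompose it arbitrarily.
A split of a graph with $m$ nodes produces graphs with $m'$ and $m''$ nodes, where $(m'-2)+(m''-2)=m-2$.
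The bound follows.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:kruskal}]
The partition of $F$ into its components has $e(\cP)=0$, hence $s(\cP)=0$, and so $F$ is connected.
For each $\pi$, start from $C_\pi$, scan the edges of $F$ by non-decreasing cost, and add an edge whenever it joins two current components.
Let $D_\pi$ be the set of added edges.

For $t\ge0$, let $\cP_t$ be the partition into the components formed by the edges of cost at most $t$.
When these edges have been scanned, $\kappa_\pi(\cP_t)$ components remain.
Thus $D_\pi$ has exactly $\kappa_\pi(\cP_t)-1$ edges of cost greater than $t$, while $F$ has at least $e(\cP_t)$ such edges.
Therefore
\[
\sum_{\pi\in\Pi}c(D_\pi)=\int_0^\infty s(\cP_t)\,dt\ \le\ \frac12\int_0^\infty e(\cP_t)\,dt\ \le\ \frac12\,c(F).
\]
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:exist}]
If $|Q|=3$, give colors $3,4$ to the two edges not incident to $v$, and colors $1,2$ to each of the other two parallel pairs.
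Exchanging the colors within one of the latter pairs gives a second pairing at $v$.
Up to the names of the colors, all standard colorings with pivot $v$ have this form.

Let $|Q|\ge5$, so that $Q$ is simple.
Every non-empty proper subset $U$ of its nodes spans $\frac12(4|U|-|\delta(U)|)\le2|U|-2$ edges.
For even $|Q|$, Corollary~\ref{cor:census} gives the claim.

For odd $|Q|$, fix a partition $X$ of $\delta(v)$ into two pairs.
Replace $v$ by two nodes of degree two, one for each pair.
The new graph $Q'$ is simple and has at most $14$ nodes.
Let $U'$ be a non-empty set of its nodes, and let $U$ be the corresponding set in $Q$.
If $U$ is a proper subset, then $U'$ spans at most $2|U|-2\le2|U'|-2$ edges.
Otherwise $U'$ contains all nodes of $Q'$, or all but one copy of $v$, and spans exactly $2|U'|-2$ edges.
By Corollary~\ref{cor:census}, $Q'$ has a proper coloring.

In the resulting coloring of $Q$, the nodes other than $v$ are rainbow.
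Their number is even, so each color occurs an even number of times in $\delta(v)$.
The two edges of each pair of $X$ have different colors.
Hence $v$ is paired, and its pairing differs from $X$.
Since $X$ was arbitrary, at least two pairings occur.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:paired}]
Put $F:=Q-\rho$ and let $\cP$ be a partition of its nodes.
All subgraphs $C_\pi$ are taken in $F$.
Note that if $C_\pi$ has two components and $\kappa_\pi(\cP)=2$, then each component is a union of parts of $\cP$.

(a) If $|Q|=3$, then $F$ consists of two parallel edges of different colors.
Its only partition with more than one part has $s(\cP)=1$ and $e(\cP)=2$.

Let $|Q|\in\{5,7\}$.
If the nodes of $F$ are divided into $t\ge2$ sets of size at least two, then each set has a cut of size at least six in $Q$.
Hence at least $\frac12(6t-4)=3t-2$ edges of $F$ join different sets.
Every cycle of a $C_\pi$ alternates between two colors and so has at least four nodes, while $F$ has at most six nodes.
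This has the following consequences.
\begin{itemize}
\item $C_{34}$ is $2$-regular, and hence connected.
\item $C_{12}$ has four nodes of degree one, so it consists of two paths with at least two nodes each.
\item For $a\in\{1,2\}$, let $N_a$ be the set of the two nodes joined to $\rho$ in color $a$.
For $b\in\{3,4\}$, the graph $C_{ab}$ consists of a path between the nodes of $N_a$ and possibly a cycle.
It is disconnected only if $|Q|=7$, the path is a single edge of color $b$, and the other four nodes form a cycle.
As $Q$ is simple, this happens for at most one $b$ for each $a$.
\end{itemize}
Thus $s(\cP)\le3$.
If $s(\cP)\ge1$, the bound above with $t=2$ gives $e(\cP)\ge4$.
If $s(\cP)=3$, then $N_1$, $N_2$ and the set of the two remaining nodes are all unions of parts, and the bound with $t=3$ gives $e(\cP)\ge7$.
In every case $2s(\cP)\le e(\cP)$.

(b) The only simple $4$-regular graph on six nodes is the octahedron.
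The nodes other than $\rho$ and $v$ form a cycle $Z$ of length four, and each of them is adjacent to both $\rho$ and $v$.
Color $Z$ alternately with $3$ and $4$, and color $\delta(\rho)$ with $1$ and $2$ according to the given pairing.
For each node $z$ of $Z$, give $vz$ the color in $\{1,2\}$ that $\rho z$ does not have.
The nodes of $Z$ are then rainbow, and the pairings at $\rho$ and at $v$ induce the same partition of the nodes of $Z$.
So different pairings at $\rho$ give different pairings at $v$.

The graph $C_{12}$ is a spanning star of $F$, and $C_{34}$ has the components $Z$ and $\{v\}$.
For $a\in\{1,2\}$ and $b\in\{3,4\}$, the graph $C_{ab}$ is connected unless the two edges of color $a$ at $v$ form a triangle with an edge of color $b$.
In that case its components are this triangle and the opposite edge of $Z$.
For each $a$ this happens for at most one $b$, so $s(\cP)\le3$.
In each disconnected $C_\pi$, the two components are joined by four edges of $F$.
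Hence $s(\cP)\ge1$ implies $e(\cP)\ge4$.
If $s(\cP)=3$, then the four edges at $v$ and at least two edges of $Z$ join different parts, so $e(\cP)\ge6$.
\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}

Suppose first that $|Q|=3$.
In $Q$ only $C_{34}$ is disconnected, and it has two components.
So every partition with more than one part has $s(\cP)\le1$ and $e(\cP)\ge4$.
The graph $Q-\rho$ consists of two parallel edges of different colors, and is linked as in the proof of Lemma~\ref{lem:paired}(a).
From now on $|Q|\ge5$.

\paragraph{Setup.}
We prove (a) and (b) together.
Put $F:=Q$ and $r:=0$ in case (a), and $F:=Q-\rho$ and $r:=1$ in case (b).
Give weight $2$ to the pivot $v$, if there is one, and weight $1$ to all other nodes of $Q$.
The total weight $N=2\lceil|Q|/2\rceil$ satisfies $N\le14-4r$.

Fix a partition $\cP$ of the nodes of $F$.
For a color $i$, put
\[
\sigma_i:=\sum_{j\ne i}\big(\kappa_{ij}(\cP)-1\big),
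\]
and let $f_i$ be the number of edges of $F$ that join different parts and do not have color $i$.
Then $\sum_i\sigma_i=2s(\cP)$ and $\sum_if_i=3e(\cP)$.
It suffices to prove
\begin{equation}\label{eq:goal}
\sum_{i=1}^4(3\sigma_i-f_i)\le2 .
\end{equation}
Indeed, the left-hand side equals $3\,(2s(\cP)-e(\cP))$, so it is a multiple of $3$ and must then be at most $0$.

In case (b), add $\{\rho\}$ as a new part, to obtain a partition of the nodes of $Q$.
The node $\rho$ has degree two in each $C_\pi$, and it lies on a cycle of $C_\pi$ because all degrees are even.
Hence the numbers $\kappa_\pi$ are the same in $Q$ as in $F$.
From here on, components and cuts are taken in $Q$.

\paragraph{Counting for one color.}
Fix a color $i$.
Merge parts along the edges of color $i$, and call the resulting node sets \emph{classes}.
Let $q$ be their number.
An edge between two classes joins different parts and does not have color $i$.

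A component of the spanning subgraph of color $i$ is a single edge between rainbow nodes, or a path of two edges with middle node $v$, or the node $v$ alone.
So every class has even weight, and the only possible class with one node is $\{v\}$.
Put $\varepsilon_i:=1$ if $\{v\}$ is a class, and $\varepsilon_i:=0$ otherwise.
Since $\varepsilon_1=\varepsilon_2=0$, inequality~\eqref{eq:goal} follows once we show
\begin{equation}\label{eq:color}
3\sigma_i-f_i\le\varepsilon_i .
\end{equation}

If $q=1$, then $\sigma_i=0$.
If $q=2$ and $\{v\}$ is a class, then $\sigma_i=1$, and $f_i\ge3$ because at least three edges at $v$ belong to $F$.
So~\eqref{eq:color} holds in these two cases.
In all other cases, every class $W\ne\{v\}$ has a non-trivial cut, and thus $|\delta(W)|\ge6$.
At least $3q-\varepsilon_i$ edges of $Q$ then join different classes.
At most $3r$ of them are missing from $F$, so
\begin{equation}\label{eq:edges}
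f_i\ge3(q-r)-\varepsilon_i .
\end{equation}

For a class $W$ of weight $w(W)$, let $u(W)$ be the number of colors $j\ne i$ that do not occur in $\delta(W)$.
Each color occurs at most $w(W)$ times in $\delta(W)$.
For $W\ne\{v\}$, the bound $|\delta(W)|\ge6$ therefore gives $u(W)=0$ if $w(W)=2$, $u(W)\le1$ if $w(W)=4$, and $u(W)\le2$ always.
Thus
\begin{equation}\label{eq:class}
u(W)\le\tfrac12w(W)-1\qquad\text{for every class }W\ne\{v\}.
\end{equation}
If $\{v\}$ is a class, it has $u(\{v\})=1$.
Summing over all classes, we obtain $\sum_Wu(W)\le\frac N2-q+\varepsilon_i$.

For $j\ne i$, let $u_j$ be the number of classes whose cut avoids color $j$.
Every component counted by $\kappa_{ij}(\cP)$ is a union of classes, and exactly $u_j$ of these components consist of a single class.
Hence
\begin{equation}\label{eq:blocks}
\kappa_{ij}(\cP)\le u_j+\tfrac12(q-u_j)=\tfrac12(q+u_j).
\end{equation}
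We sum over the three colors $j\ne i$, and use $\sum_ju_j=\sum_Wu(W)$ and $N\le14-4r$.
This gives
\begin{equation}\label{eq:sigma}
\sigma_i\ \le\ q-3+\frac N4+\frac{\varepsilon_i}2\ \le\ q-r+\frac{1+\varepsilon_i}2 .
\end{equation}
If $\sigma_i\le q-r$, then~\eqref{eq:edges} yields~\eqref{eq:color}.
As $\sigma_i$ is an integer, the only other possibility is that $\varepsilon_i=1$ and both inequalities in~\eqref{eq:sigma} are equalities.
We show that this contradicts the admissibility of $v$.

\paragraph{The equality case.}
Now $N/2\in\{5,7\}$, the set $\{v\}$ is a class, and~\eqref{eq:class} and~\eqref{eq:blocks} hold with equality throughout.
Equality in~\eqref{eq:class} means that every class $W\ne\{v\}$ has $2$, $4$ or $6$ nodes, with exactly $3$, $2$ or $1$ colors in its cut, respectively.
Each of these colors occurs an even number of times in $\delta(W)$, because $W$ consists of an even number of rainbow nodes.
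Equality in~\eqref{eq:blocks} means that, for every class, all edges of one color that leave it end in one and the same class.

A class with six nodes sends six edges of one color to a single class, which must also have six nodes.
No edge leaves the union of the two, although it does not contain $v$.
This is impossible, since $Q$ is connected.
If all classes other than $\{v\}$ had two nodes, then $q=N/2$ would be odd.
But color $1$ would occur in the cut of every class and would match the classes in pairs.
Hence some class has four nodes.

The two colors in the cut of a four-node class occur $4$ and $4$ times, or $4$ and $2$ times.
Call four edges of one color in such a cut a \emph{bundle}.
A bundle is a perfect matching to another four-node class.
So the bundles arrange the four-node classes in paths and cycles, each containing at least two classes.
A cycle is impossible, because no edge would leave it.
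Take a path, with end classes $A$ and $B$, and let $U$ be the union of its classes.
At most four edges leave $U$, and $v\notin U$.
Since non-trivial cuts have at least six edges, $U$ contains all nodes except $v$.
It follows that $v$ has two neighbors in $A$ and two in $B$.

As $|\delta(A)|=6$, the set $A$ spans five edges, which form a diamond.
Each neighbor of $v$ in $A$ is also incident to one bundle edge, so it has degree two in this diamond.
The two neighbors of $v$ in $A$ are therefore not adjacent, and the same holds in $B$.

Consequently, any triangle through $v$ has the form $vab$ with $a\in A$, $b\in B$, and $ab$ a bundle edge.
The other neighbors of $a$ lie in $A$ and those of $b$ lie in $B$, so $ab$ is in no second triangle.
Nor is $va$ or $vb$, because $a$ and $b$ are each incident to only one bundle edge.
Thus $v$ lies in no diamond, although $Q$ contains one.
This contradicts the admissibility of $v$, and proves~\eqref{eq:color} and the lemma.
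\qed

\end{document}
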